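\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Hes}{\mathscr{H}}
\newcommand{\Prho}{\mathscr{P}_{\rho}}
\newcommand{\hX}{\check{\mathscr{X}}}
\newcommand{\tY}{\widetilde{\mathscr{Y}}}
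\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Lefschetz collections for $\Sy^2\PP^4$ and the double symmetroid]
{A Short Construction of the Lefschetz Collections for $\Sy^2\PP^4$ and the Double Quintic Symmetroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hX$ be the Hilbert scheme of two points on $\PP^4$ and $\tY$ the
Hosono--Takagi resolution of the double quintic symmetroid. We give short,
self-contained proofs of the theorems of Hosono and Takagi which provide a dual
Lefschetz collection in $\sD^b(\hX)$ and a Lefschetz collection in $\sD^b(\tY)$.
We describe $\tY$ as a moduli space of linear algebra data, and cover its divisor
of reducible conics by a tower of projective bundles. This replaces the
birational study and the flattening of that divisor used in the earlier proofs.
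\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension five. The symmetric product
$\X=\Sy^2\PP(V)$ is the locus of tensors of rank at most two in $\PP(\Sy^2V)$. The
dual space $\PP(\Sy^2V^*)$ contains the quintic hypersurface $\Hes$ of singular
quadrics, and the two rulings of a quadric of rank four define a double cover
$\Y\to\Hes$, the \textit{double symmetroid}. Orthogonal linear sections of $\X$ and
$\Y$ give a Reye congruence and a second Calabi--Yau threefold, and these two are
derived equivalent \cite{HT2,Re}.

With a view to homological projective duality \cite{Ku}, Hosono and Takagi
\cite{HT1} constructed resolutions $\hX\to\X$ and $\tY\to\Y$, and four vector
bundles on each. Their two main theorems say that these bundles form strongly
exceptional collections, determine the morphisms between them, and show that their
twists form a dual Lefschetz collection of length five on $\hX$ and a Lefschetz
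collection of length ten on $\tY$. We reprove both in full
(\textbf{Theorem~\ref{thm:X}} and \textbf{Theorem~\ref{thm:Y}}).

The theorem on $\tY$ is by far the harder one. The variety $\tY$ is a flip of a
$\G(3,6)$-bundle $\Y_3$ over $\PP(V)$, and about half of the twists can be handled on
$\Y_3$ by the Bott theorem. For the others, \cite{HT1} uses Serre duality and a
vanishing theorem on the exceptional divisor $F$ of $\tY\to\Y$. That vanishing
requires the fibers and the discrepancy of $\tY\to\Y$; a reconstruction of $F$ by a
small resolution, a further flip, a divisorial contraction and a quotient; a
flattening of $F$ over its image; and a description of the bundles on both
components of a reducible fiber. The expanded treatment \cite{HT3,HT4} also rests on
the flattening.

\vspace{0.2cm}
Our proof uses none of this geometry. It has three steps.
\begin{enumerate}
\item Both $\Y_3$ and $\tY$ parametrize triples $(T,\varphi\colon V\to T,\,U\subset\wedge^2T)$
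with $\dim T=4$ and $\dim U=3$. A single normal form for such triples yields the
flip, the four bundles, and a criterion for cohomology to be unchanged by the flip
(\textbf{Proposition~\ref{prop:flip}}).
\item Marking a line in a reducible conic covers $F$ by a tower of projective
bundles, on which the four bundles are filtered by line bundles. The vanishing on
$F$ becomes the vanishing of the cohomology of $\sO(-1)$ and $\sO(-2)$ on $\PP^2$
(\textbf{Proposition~\ref{prop:F}}).
\item Hence we may twist by $F$ or $2F$ without changing cohomology. This moves
all nine nonzero twists into a range where the criterion in (1) applies and
the cohomology vanishes on the fibers of $\Y_3\to\PP(V)$.
\end{enumerate}
In particular we need neither the canonical class of $\tY$ nor any property of $\Y$.
On $\hX$, we reduce almost everything to line bundles on $\PP^4\times\PP^4$.

Several ideas are taken from earlier work. The varieties and bundles, the local
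model of the flip, the use of the Bott theorem on $\Y_3$, and the idea of proving
a vanishing on $F$ fiber by fiber are from \cite{HT1}; our base $R$ in
Section~\ref{sec:F} is the base of their flattening. The criterion in (1) is an
elementary case of the known behavior of cohomology under flips and variation of GIT
quotients \cite{BO,Te,HL}. The cover in (2) is modeled on the passage from a Quot
scheme of a curve to its flag version, used for instance by Krug \cite{Kr2}.
Computing with tautological bundles on a Hilbert square through the blow-up of the
diagonal is standard; see \cite[\S4.1]{DHOV}, and \cite{Kr1,KPS,Re} for related
results on the orbifold side. Other modular descriptions of birational models of
$\Y$ are given by Chung and Moon \cite{CM}. From \cite{HT1} we take only
definitions, and we prove that they make sense.

\vspace{0.2cm}
Section~\ref{sec:pre} lists the general results that we quote, and
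Section~\ref{sec:X} treats $\hX$. In Section~\ref{sec:Y} we identify $\tY$ with a
moduli space of triples. Sections~\ref{sec:sheaves} and~\ref{sec:F} carry out steps
(1) and (2), and Section~\ref{sec:Lef} completes the proof.

\vspace{0.3cm}
\noindent\textbf{Notation:} The ground field is $\C$. We write $\PP(E)$ and $\G(r,E)$
for the spaces of lines and of $r$-dimensional subspaces in $E$, and $V_i$ for a
subspace of $V$ of dimension $i$. A vector space varying in a family and the
resulting vector bundle are denoted by the same letter, and obvious pull-backs are
omitted. A sheaf is \textit{acyclic} if all its cohomology groups vanish, including
$H^0$.

\section{Preliminaries}\label{sec:pre}

We use two cases of the Bott theorem. Here $\Sigma^{\mu}$ denotes a Schur functor.

\begin{thm}[{\cite[Chapter 4]{W}}]\label{thm:Bott}
Let $0\to\sS\to W\otimes\sO\to\sQ\to0$ be the universal sequence on $\G(r,W)$, where
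$\dim W=n$. Let $\mu'\in\mathbb{Z}^r$ and $\mu''\in\mathbb{Z}^{n-r}$ be nonincreasing,
and put $\mu=(\mu';\mu'')$ and $\varrho=(n-1,\dots,1,0)$. If $\mu+\varrho$ has a repeated
entry, then $\Sigma^{\mu'}\sS^*\otimes\Sigma^{\mu''}\sQ^*$ is acyclic. If $\mu$ is
nonincreasing, then its only cohomology is $H^0=\Sigma^{\mu}W^*$. The same holds for
direct images from a Grassmann bundle.
\end{thm}

\begin{lem}\label{lem:blowup}
Let $f\colon Z'\to Z$ be the blow-up of a smooth variety along a smooth center of
codimension $c$, with exceptional divisor $E$. Then $\sO_Z\to Rf_*\sO(jE)$ is an
isomorphism for $0\le j\le c-1$.
\end{lem}

\begin{proof}
The case $j=0$ is standard. For $1\le j\le c-1$, the sheaf $\sO_E(jE)$ restricts to the
acyclic sheaf $\sO_{\PP^{c-1}}(-j)$ on the fibers of $E$, and we use induction.
\end{proof}

\begin{thm}\label{thm:rat}
{\rm (1) (\cite[\S6.3]{W})} The determinant hypersurface in the space of symmetric
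$3\times3$ matrices has rational singularities.

{\rm (2) (\cite{Ko}; see also \cite[\S2]{Bh})} If $\nu\colon Z'\to Z$ is a proper
surjective morphism of varieties and $Z$ has rational singularities, then
$\sO_Z\to R\nu_*\sO_{Z'}$ has a left inverse. In particular, a vector bundle on $Z$ is
acyclic if its pull-back to $Z'$ is acyclic.
\end{thm}

A sequence of vector bundles $(\sE_1,\dots,\sE_m)$ on a smooth complete variety is
\textit{strongly exceptional} if $\Hom(\sE_i,\sE_i)=\C$, $\Hom(\sE_i,\sE_j)=0$ for $i>j$,
and all higher Ext groups among them vanish. It then generates an admissible
subcategory $\sD$ \cite{Bon}. Fix a line bundle $\sO(1)$. The sequence
$\sD,\sD(1),\dots,\sD(\ell-1)$ is a \textit{Lefschetz collection}, and
$\sD(1-\ell),\dots,\sD(-1),\sD$ is a \textit{dual Lefschetz collection}, exactly when
$\sE_i^*\otimes\sE_j(-t)$ is acyclic for all $i,j$ and $1\le t\le \ell-1$.

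\section{The dual Lefschetz collection in $\sD^b(\hX)$}\label{sec:X}

\subsection{The bundles}

Let $\sS$ be the universal subbundle on $\G(2,V)$. The Hilbert scheme of two points
on $\PP(V)$ is the $\PP^2$-bundle $\hX=\PP(\Sy^2\sS)$. In this section $L=\det\sS^*$,
and $\sO(-H)\subset\Sy^2\sS$ is the tautological line bundle. Thus $K_{\hX}=-3H-2L$. Using
$\Sy^2\sS(2L)\simeq\Sy^2\sS^*$, put
\[
(\sF_3,\sF_2,\sF_{1a},\sF_{1b})=
\bigl(\sO,\ \sS^*,\ \Coker(\sO(2L-H)\to\Sy^2\sS^*),\ \sO(L)\bigr).
\]

\begin{thm}[{\cite[\S3.4]{HT1}}]\label{thm:X}
\leavevmode
\begin{enumerate}
\item The collection $(\sF_{1b}^*,\sF_{1a}^*,\sF_2^*,\sF_3^*)$ is strongly exceptional.
\item We have $\Hom(\sF_{1a},\sF_{1b})=0$ and
\begin{gather*}
\Hom(\sF_3,\sF_2)\simeq\Hom(\sF_2,\sF_{1a})\simeq\Hom(\sF_2,\sF_{1b})\simeq V^*,\\
\Hom(\sF_3,\sF_{1a})\simeq\Sy^2V^*,\qquad\Hom(\sF_3,\sF_{1b})\simeq\wedge^2V^*.
\end{gather*}
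\item If $\sD_{\hX}$ is the subcategory generated by the collection in $(1)$, then
$\sD_{\hX}(-4H),\dots,\sD_{\hX}(-H),\sD_{\hX}$ is a dual Lefschetz collection.
\end{enumerate}
\end{thm}

\subsection{Calculations on $\PP(V)\times\PP(V)$}

Let $Z=\PP(\sS)\times_{\G(2,V)}\PP(\sS)$. This is the blow-up of $\PP(V)\times\PP(V)$
along the diagonal; let $\Delta$ be the exceptional divisor. The map
$\sigma\colon Z\to\hX$, $(x_1,x_2)\mapsto x_1x_2$, is a double cover with ramification divisor
$\Delta$. We have $\sigma^*\sO(H)=\sO(1,1)$ and $\sigma^*\sO(L)=\sO(1,1)(-\Delta)$. Put
\[
I_3=\{(0,0)\},\quad I_2=\{(1,0),(0,1)\},\quad I_{1a}=\{(2,0),(0,2)\},\quad I_{1b}=\{(1,1)\}.
\]

\begin{lem}\label{lem:taut}
We have $\sF_2=\sigma_*\sO(1,0)$ and $\sF_{1a}=\sigma_*\sO(2,0)$. Each $\sigma^*\sF_\alpha$ has
a filtration with one quotient for each $a\in I_\alpha$, equal to $\sO(a)$ or
$\sO(a)(-\Delta)$.
\end{lem}

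\begin{proof}
The map $(\sigma,x_1)$ embeds $Z$ in the $\PP^1$-bundle $\PP(\sS)$ over $\hX$ as the zero
locus of $\sO(-H)\to\Sy^2(\sS/x_1)$. Its ideal sheaf is therefore
$\sO_{\PP(\sS)}(-2)(2L-H)$. Twisting the ideal sequence by $\sO_{\PP(\sS)}(k)$ for $k=1,2$
and pushing it to $\hX$ gives the first claim. The evaluation map
$\sigma^*\sigma_*\sO(k,0)\to\sO(k,0)$ is surjective. Its kernel is $\sO(0,k)(-\Delta)$,
because $\det\sF_2=L$ and $\det\sF_{1a}=L+H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
We compute $H^\bullet(\sF_\alpha^*\otimes\sF_\beta(-tH))$ for $0\le t\le4$.

Suppose first that one of the two bundles has rank two. If $\sF_\beta=\sigma_*\sO(b)$, we
apply the projection formula and let $a$ run over $I_\alpha$. Otherwise
$\sF_\alpha=\sigma_*\sO(a)$; then $\sF_\alpha^*=\sigma_*(\sO(-a)(\Delta))$ by duality for $\sigma$,
and we apply the projection formula and let $b$ run over $I_\beta$. In both cases
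Lemma~\ref{lem:taut} leaves us with a bundle on $Z$ filtered by the line bundles
\[
\sO(d_1-t,d_2-t)(j\Delta),\qquad d=(d_1,d_2)=b-a,\quad j\in\{0,1\}.
\]
By Lemma~\ref{lem:blowup}, these have the cohomology of $\sO(d_1-t,d_2-t)$ on
$\PP^4\times\PP^4$. Here $|d_i|\le2$ and $|d_1+d_2|\le2$. Also $d\ne\pm(1,1)$, since these
values occur only for $\{\alpha,\beta\}=\{3,1b\}$.

Let $1\le t\le4$. If $\sO(d_1-t,d_2-t)$ is not acyclic, neither degree lies in $[-4,-1]$.
The degrees differ by at most $4$, so both are $\ge0$ or both are $\le-5$. This forces
$d=\pm(1,1)$, which is excluded.

Let $t=0$. Then $\sO(d)$ is acyclic unless $d_1,d_2\ge0$, in which case it has only
$H^0=\Sy^{d_1}V^*\otimes\Sy^{d_2}V^*$. The nonnegative $d$ which occur are $(0,0)$ for
$\alpha=\beta$; $(1,0)$ for $(\alpha,\beta)=(3,2)$ and $(2,1a)$; $(0,1)$ for $(2,1b)$; and
$(2,0)$ for $(3,1a)$. Each occurs once, and this gives the asserted groups.

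If both bundles have rank one, we must treat $\sO(cL-tH)$ with $c=0,1,-1$. For $t=0$ its
cohomology is $\C$, $\wedge^2V^*$, $0$ respectively, in degree zero. For $t=1,2$ it is
acyclic on the fibers $\PP^2$. For $t=3,4$ its Serre dual has direct image
$\sO(-m)$ or $\Sy^2\sS^*(-m)$ on $\G(2,V)$, with $m=c+2\in\{1,2,3\}$. Both are acyclic
by Theorem~\ref{thm:Bott}, since $\mu+\varrho$ ends with $(3-m;2,1,0)$.
\end{proof}

\section{The resolution $\tY$}\label{sec:Y}

\subsection{The definitions of Hosono and Takagi}\label{sub:def}

We recall the objects introduced in \cite[\S\S5--6]{HT1}. Let
\[
\pi\colon\Y_3=\G\bigl(3,\wedge^2(T_{\PP(V)}(-1))\bigr)\longrightarrow\PP(V).
\]
A point of $\Y_3$ consists of a quotient $T=V/V_1$ and a three-dimensional subspace
$U\subset\wedge^2T$. Put $Q=\wedge^2T/U$. We call $U$ a \textit{$\rho$-plane} if
$U=e\wedge T$ for some $e\in T$. Writing $\C e=V_2/V_1$ identifies the locus $\Prho$ of
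$\rho$-planes with the flag variety $\mathrm{F}(1,2,V)$, a $\PP^1$-bundle over $\G(2,V)$.

Let $q\colon\Y_2\to\Y_3$ be the blow-up along $\Prho$. Its exceptional divisor $F_\rho$ is
a $\PP^1\times\PP^5$-bundle over $\G(2,V)$. The smooth variety $\tY$ is obtained by the
contraction $p\colon\Y_2\to\tY$ of the factors $\PP^1$. Define $\sT_2\supset q^*T$ by
\[
\sT_2^*=\Ker\bigl(q^*T^*\to(q|_{F_\rho})^*(V_2/V_1)^*\bigr).
\]
The vector bundles $\widetilde\sS_L$, $\widetilde\sQ$, $\widetilde\sT$ on $\tY$ are
characterized by
\[
p^*\widetilde\sS_L=q^*(U\otimes\det T^*),\qquad p^*\widetilde\sQ=q^*Q,\qquad
p^*\widetilde\sT=\sT_2 .
\]
Finally, project the Pl\"ucker vector of $U$ to the second summand of
\begin{equation}\label{eq:spin}
\wedge^3(\wedge^2T)=(\Sy^2T\otimes\det T)\oplus(\Sy^2T^*\otimes(\det T)^2).
\end{equation}
This gives a quadric on $T$, hence a singular quadric on $V$. The resulting rational
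map extends to a morphism $\tY\to\Hes$, and $M$ denotes the pull-back of the hyperplane
class.

The existence claims in this subsection are proved in Propositions~\ref{prop:moduli}
and~\ref{prop:M}. Uniqueness is clear: since $p_*\sO=\sO$, the variety $\tY$ is
determined by the fibers of $p$, and a vector bundle on it by its pull-back.

\subsection{Triples and their normal form}

\begin{defn}
A \textit{triple} over a scheme $Z$ consists of a vector bundle $T$ of rank four, a map
$\varphi\colon V\otimes\sO_Z\to T$, and a subbundle $U\subset\wedge^2T$ of rank three, such that the
induced map $\wedge^2V\otimes\sO_Z\to Q:=\wedge^2T/U$ is surjective.
\end{defn}

Thus $\Y_3$ represents the triples for which $\varphi$ is surjective. Choose a
decomposition $V=A\oplus B$ with $\dim A=3$, and a generator of $\wedge^3A$, so that
$\wedge^2A=A^*$. A triple is \textit{$A$-regular} if $\wedge^2A\otimes\sO_Z\to Q$ is an
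isomorphism. This is an open condition.

\begin{lem}\label{lem:chart}
Giving an $A$-regular triple over $Z$ is equivalent to giving a line bundle $N$ and maps
\[
x\colon B\otimes\sO_Z\to A\otimes\sO_Z,\qquad y\colon B\otimes\sO_Z\to N,\qquad
s\colon N\to\Sy^2A^*\otimes\sO_Z .
\]
Here $T=(A\otimes\sO_Z)\oplus N$, the map $\varphi$ is the inclusion on $A$ and $(x,y)$ on $B$,
and $U$ is the image of
\[
N\otimes A\to\wedge^2T,\qquad e\otimes v\mapsto e\wedge v+s(e)(v).
\]
At a point of $Z$, the map $\varphi$ is surjective if and only if $y\neq0$, and $U$ is a
$\rho$-plane if and only if $s=0$.

Moreover, a triple over $\C$ is $A$-regular for some $A$ whenever $\varphi$ is not surjective
or $U$ is a $\rho$-plane.
\end{lem}

\begin{proof}
In an $A$-regular triple $\varphi|_A$ is injective at every point, since $\wedge^2\varphi$ is
injective on $\wedge^2A$. So $N=T/A$ is a line bundle. Locally, lift a generator of $N$ to a
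section $e$ of $T$. As $U$ is a complement to $\wedge^2A$, we can write
\[
U=\{e\wedge v+b(v)\mid v\in A\},\qquad b\colon A\to\wedge^2A=A^*.
\]
Replacing $e$ by $e+a$ with $a\in A$ subtracts from the bilinear form $b$ the skew form
$(v,v')\mapsto a\wedge v\wedge v'$. Every skew form arises from a unique $a$. Hence there is a
unique splitting $T=A\oplus N$ for which $b$ is symmetric. By uniqueness it exists globally,
and it gives $x,y,s$. The inverse construction is the one in the statement.

The criterion for surjectivity is clear. If $s=0$, then $U=N\wedge T$. Conversely, if
$U=e\wedge T$, then $e\notin A$ because $U\cap\wedge^2A=0$. The splitting defined by $e$ has
$b=0$, so $s=0$.

For the last claim, note that $\varphi$ has rank at least three, since $\wedge^2V\to Q$ is
onto. If the rank is three, take $A$ mapping onto the image. If the rank is four and
$U=e\wedge T$, take $A$ mapping onto a complement of $e$.
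\end{proof}

\subsection{$\tY$ as a moduli space}

\begin{prop}\label{prop:moduli}
The variety $\tY$ exists, and it represents the triples for which $U$ is nowhere a
$\rho$-plane. The morphism $p$ is a blow-up along a smooth center of codimension two. In
terms of the universal triple on $\tY$,
\[
\widetilde\sT=T,\qquad\widetilde\sQ=Q,\qquad\widetilde\sS_L=U\otimes\det T^*.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:chart}, the $A$-regular triples with $y\ne0$, and those with $s\neq0$, are
represented respectively by
\begin{align*}
\Y_3^A&=\Hom(B,A)\times\Tot\bigl(\sO_{\PP^1}(-1)^{\oplus6}\bigr),& N&=\sO_{\PP^1}(1),\\
\tY^A&=\Hom(B,A)\times\Tot\bigl(\sO_{\PP^5}(-1)^{\oplus2}\bigr),& N&=\sO_{\PP^5}(-1).
\end{align*}
Here $\PP^1=\PP(B^*)$, $\PP^5=\PP(\Sy^2A^*)$, and $\Tot$ means total space. The fiber
coordinates are $s$ in the first line and $y$ in the second. By the last claim of the lemma,
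the moduli problem in the statement is covered by the open parts $\tY^A$ and
$\Y^\circ:=\Y_3\setminus\Prho$. It is therefore represented by a smooth scheme $\Y'$.

The open sets $\Y_3^A$ cover $\Prho$. In $\Y_3^A$, the locus $\Prho$ is the zero section
$s=0$. On it we have $N=V_2/V_1$, and $x$ is the usual affine coordinate of $V_2\in\G(2,V)$.
The blow-ups of $\Y_3^A$ and $\tY^A$ along their zero sections are both equal to
\[
\Y_2^A=\Hom(B,A)\times\Tot\bigl(\sO_{\PP^1\times\PP^5}(-1,-1)\bigr).
\]
On $\Y_2^A$ we have the line bundles $N_+=\sO(1,0)$ and $N_-=\sO(0,-1)$, and the tautological maps
\[
B\otimes\sO\xrightarrow{\ y_+\ }N_+\xrightarrow{\ \varepsilon\ }N_-\xrightarrow{\ s_-\ }\Sy^2A^*\otimes\sO,
\]
where $\varepsilon$ is an equation of $F_\rho$. The two blow-down maps are given by the data
$(N_+;x,y_+,s_-\varepsilon)$ and $(N_-;x,\varepsilon y_+,s_-)$.

Since $N_-=N_+(F_\rho)$, the definition of $\sT_2$ gives $\sT_2=A\oplus N_-$ on $\Y_2^A$. The
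inclusion $q^*T\subset\sT_2$ is $\mathrm{id}_A\oplus\varepsilon$. It sends the generators
$e\wedge v+s_-(\varepsilon e)(v)$ of $q^*U$ to $\varepsilon$ times generators of the subbundle $U$ of
the second datum. Hence the globally defined object
\[
\bigl(\sT_2,\ \varphi,\ q^*U(F_\rho)\bigr)
\]
is a triple on $\Y_2$ with quotient $q^*Q$, and on $\Y_2^A$ it is the second datum. It defines a
morphism $p\colon\Y_2\to\Y'$. This is an isomorphism over $\Y^\circ$, and over $\tY^A$ it is the
blow-down $\Y_2^A\to\tY^A$.

So $p$ is a blow-up with smooth center of codimension two, and it contracts exactly the factors
$\PP^1$ of $F_\rho$. As $p$ is proper and surjective and $\Y_2$ is a projective variety, $\Y'$ is a
complete variety. Thus $\Y'=\tY$. Finally $\det\sT_2=(q^*\det T)(F_\rho)$, so
$p^*(U\otimes\det T^*)=q^*(U\otimes\det T^*)$.
\end{proof}

\section{Sheaves on $\tY$ and their properties}\label{sec:sheaves}

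From now on $T,U,Q$ denote the universal bundles on either $\Y_3$ or $\tY$. On both varieties
we put
\[
L=\det T,\qquad D=\det Q,\qquad\text{so that}\quad\det U=3L-D .
\]

\subsection{The divisor $M$}

\begin{prop}\label{prop:M}
The rational map of Subsection~\ref{sub:def} is a morphism on $\tY$, and $M=D-L$.
\end{prop}

\begin{proof}
For $0\ne z\in T$, let $w(z)$ be the determinant of the map $z\wedge T\to Q$ between
three-dimensional spaces. Since $\det(z\wedge T)=(\C z)^{\otimes2}\otimes\det T$, this defines a section
$w$ of $\Sy^2T^*(D-L)$. It is linear in the Pl\"ucker vector of $U$ and
$\mathrm{GL}(T)$-equivariant. By Schur's lemma it is a multiple of the second projection in
\eqref{eq:spin}. It remains to show that $\varphi^*w$ vanishes nowhere on $\tY$.

On $\tY^A$, let $z\in A$ and let $e$ generate $N$. The image of $z\wedge T$ in $Q=\wedge^2A$ is spanned
by $z\wedge A$ and $s(e)(z)$. Hence $w(z)=\pm s(e)(z,z)$, and $w|_A\neq0$.

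On $\Y^\circ$ the map $\varphi$ is surjective, so we need only $w\ne0$. If $w=0$, the lines
parametrized by $\PP(U)\cap\G(2,T)$ cover $\PP(T)=\PP^3$. Then $\PP(U)$ must lie in $\G(2,T)$. A
plane in $\G(2,T)$ consists of the lines through a point or of the lines in a plane. The first
case is excluded on $\Y^\circ$, and in the second the lines do not cover $\PP^3$.
\end{proof}

\subsection{Cohomology under the flip}

Let $\sE$ be a tensor product of exterior powers of $T,U,Q$ and their duals. It is defined on both
$\Y_3$ and $\tY$, and the two versions agree on $\Y^\circ$. For $A$-regular triples we have
\[
T\simeq\sO^{\oplus3}\oplus N,\qquad U\simeq N^{\oplus3},\qquad Q\simeq\sO^{\oplus3}
\]
functorially, so $\sE$ is a direct sum of powers $N^k$. We call the exponents $k$ the
\textit{weights} of $\sE$. For example, $L$ has weight $1$ and $D$ has weight $0$.

\begin{prop}\label{prop:flip}
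If all weights of $\sE$ lie in $[-1,5]$, then $H^\bullet(\tY,\sE)\simeq H^\bullet(\Y_3,\sE)$.
\end{prop}

\begin{proof}
The bundles $p^*\sE$ and $q^*\sE$ agree outside $F_\rho$. Let $\sE'$ be their sum inside the sheaf
of rational sections. Recall that $p^*N=(q^*N)(F_\rho)$ on $\Y_2^A$. So a summand $N^k$ contributes to
$\sE'$ the summand
\[
p^*N^k=(q^*N^k)(kF_\rho)\quad(0\le k\le5),\qquad\text{or}\qquad
q^*N^{-1}=(p^*N^{-1})(F_\rho)\quad(k=-1).
\]
The centers of $q$ and $p$ have codimension $6$ and $2$. By Lemma~\ref{lem:blowup}, the natural maps
$\sE\to Rq_*\sE'$ and $\sE\to Rp_*\sE'$ are isomorphisms on $\Y_3^A$ and $\tY^A$ respectively. They
are also isomorphisms on $\Y^\circ$, hence everywhere. So both sides equal $H^\bullet(\Y_2,\sE')$.
\end{proof}

\subsection{The four bundles}

The collection of \cite{HT1} is
$(\widetilde\sS_L,\widetilde\sT^*,\sO,\widetilde\sQ^*(M))$. By Propositions~\ref{prop:moduli}
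and~\ref{prop:M}, it equals
\begin{equation}\label{eq:E}
(\sE_3,\sE_2,\sE_{1a},\sE_{1b})=\bigl(U(-L),\ T^*,\ \sO,\ \wedge^2Q(-L)\bigr).
\end{equation}
We use \eqref{eq:E} to define these bundles on $\Y_3$ too, and put
$\sC_{\alpha\beta}=\sE_\alpha^*\otimes\sE_\beta$. Each $\sE_\alpha$ has weights in $\{-1,0\}$. Hence
\begin{equation}\label{eq:wt}
\text{the weights of }\sC_{\alpha\beta}\text{ lie in }[-1,1].
\end{equation}

\section{The divisor $F$ and a tower of projective bundles over it}\label{sec:F}

\subsection{The divisor $F$}

The wedge product restricts to a symmetric form $U\otimes U\to\det T$. Let $F\subset\tY$ be the zero
scheme of its determinant. Geometrically, $F$ is the locus where $\PP(U)\cap\G(2,T)$ is not a smooth
conic. Its class is
\begin{equation}\label{eq:F}
F\sim3L-2\det U=2D-3L .
\end{equation}

\begin{lem}\label{lem:rat}
$F$ is a reduced divisor with rational singularities.
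\end{lem}

\begin{proof}
By Proposition~\ref{prop:moduli}, the bundle of frames of $T$ and $U$ over $\tY$ is an open subset of
$\Hom(V,\C^4)\times(\wedge^2\C^4)^3$, on which the three bivectors $u_1,u_2,u_3$ are independent. Since
the wedge pairing is nondegenerate, the map from this open set to symmetric matrices given by
$(u_i\wedge u_j)$ is a submersion. The preimage of $F$ is the preimage of the determinant hypersurface,
so it has rational singularities by Theorem~\ref{thm:rat}\,(1). It is locally the product of $F$ with
$\mathrm{GL}_4\times\mathrm{GL}_3$, and the claim follows.
\end{proof}

\subsection{The tower $F^\sharp$}

Consider the smooth projective varieties
\[
R=\{(V_3,V_4,V_4')\mid V_3\subset V_4\cap V_4'\},\qquad
R'=\{(V_2,V_3,V_4,V_4')\mid V_2\subset V_3\subset V_4\cap V_4'\}.
\]
Then $R'\to R$ is a $\PP^2$-bundle. On $R'$ there is an exact sequence
\begin{equation}\label{eq:W}
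0\to V_2\otimes(V/V_4)\to\wedge^2V/(V_2\wedge V_4)\to\wedge^2(V/V_2)\to0 .
\end{equation}
Let $\lambda=\wedge^2(V_4'/V_2)$, a line subbundle of the last term, and let $\sP$ be its preimage in
the middle term. It has rank three. We define $F^\sharp\to R'$ to be the $\PP^2$-bundle of rank one
quotients of $\sP$, with universal quotient $\theta\colon\sP\to\sO(\xi)$.

\begin{lem}\label{lem:tower}
There is a surjective morphism $\nu\colon F^\sharp\to F$, and the pull-back of the universal triple fits
into exact sequences
\begin{equation}\label{eq:filt}
\begin{gathered}
0\to T_1\to T\to V/V_2\to0,\qquad 0\to T_1\otimes(V_4/V_2)\to U\to\lambda\to0,\\
0\to\sO(\xi)\to Q\to\wedge^2(V/V_2)/\lambda\to0,
\end{gathered}
\end{equation}
where $T_1=\sO(\xi)\otimes(V/V_4)^*$.
\end{lem}

\begin{proof}
\textbf{Step 1. Construction of $\nu$.}
The restriction of $\theta$ to $V_2\otimes(V/V_4)$ is a map $V_2\to T_1$. Let $T$ be the push-out of
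$0\to V_2\to V\to V/V_2\to0$ along this map, and let $\varphi\colon V\to T$ be the natural map. Let
$T_2\subset T_3\subset T$ be the preimages of $V_3/V_2\subset V_4/V_2$. Then $\wedge^2\varphi$ maps
\eqref{eq:W} to the sequence
\begin{equation}\label{eq:W'}
0\to T_1\otimes(V/V_4)\to\wedge^2T/(T_1\wedge T_3)\to\wedge^2(V/V_2)\to0,
\end{equation}
by $\theta$ on the left and the identity on the right. So the preimage $\sP'$ of $\lambda$ in
\eqref{eq:W'} is the push-out of $\sP$, and $\theta$ induces a retraction
$\sP'\to T_1\otimes(V/V_4)=\sO(\xi)$. Let $U\subset\wedge^2T$ be the preimage of the kernel of this
retraction. This gives \eqref{eq:filt}.

The map $\wedge^2V\to Q$ is onto, because $\sP$ maps onto $\sO(\xi)$ and $\wedge^2V$ maps onto
$\wedge^2(V/V_2)/\lambda$. So we have a triple.

Suppose that $U=e\wedge T$ at some point. As $U\supset T_1\wedge T_3$, every two-dimensional space between
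$T_1$ and $T_3$ contains $e$, so $e\in T_1$. Then $U$ maps to zero in $\wedge^2(V/V_2)$, whereas its image
is $\lambda$. Thus $U$ is nowhere a $\rho$-plane, and Proposition~\ref{prop:moduli} gives
$\nu\colon F^\sharp\to\tY$.

Since $\lambda\subset(V_3/V_2)\wedge(V/V_2)$, we have $\wedge^2T_2\subset U\subset T_2\wedge T$. So $\wedge^2T_2$
lies in the radical of the wedge form on $U$, and $\nu$ factors through $F$.

\textbf{Step 2. Surjectivity.}
Take a point $(T,\varphi,U)$ of $F$ and a nonzero $u$ in the radical of $U$. As $u\wedge u=0$, we have
$\C u=\wedge^2T_2$ for some $T_2\subset T$, and $U\subset u^\perp=T_2\wedge T$. The two-dimensional space
$U/\C u\subset T_2\otimes(T/T_2)$ contains a tensor of rank one. Hence $U\supset T_1\wedge T_3$ for some flag
$T_1\subset T_2\subset T_3$.

Since $U\neq T_1\wedge T$, the image $\lambda$ of $U$ in $\wedge^2(T/T_1)$ is a line. It lies in
$(T_2/T_1)\wedge(T/T_1)$, so $\lambda=\wedge^2(T_3'/T_1)$ for some $T_3'\supset T_2$. The composite
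$\wedge^2V\to Q\to\wedge^2(T/T_1)/\lambda$ is onto a space of dimension two. Therefore $V\to T/T_1$ is onto,
and the preimages of $T_1,T_2,T_3,T_3'$ form a point $(V_2,V_3,V_4,V_4')$ of $R'$.

Now $T$ is the push-out along $\varphi|_{V_2}\colon V_2\to T_1$. The line $U/(T_1\wedge T_3)$ is the kernel
of a retraction $\sP'\to T_1\otimes(V/V_4)$. Let $\theta$ be its composite with $\sP\to\sP'$. This is
the restriction of the surjection $\wedge^2V/(V_2\wedge V_4)\to Q$ to the full preimage of
$T_1\otimes(V/V_4)\subset Q$, so it is onto. Thus $\theta$ is a point of $F^\sharp$, and Step~1 applied
to it returns $(T,\varphi,U)$.
\end{proof}

\subsection{The vanishing on $F$}

\begin{prop}\label{prop:F}
The bundle $\sC_{\alpha\beta}(-tM+iF)|_F$ is acyclic for $i=1,2$ and every $t\in\mathbb{Z}$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:rat} and~\ref{lem:tower} and Theorem~\ref{thm:rat}\,(2), it suffices to prove that the
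pull-back to $F^\sharp$ is acyclic. We show this on each fiber $\Gamma$ of the smooth projective
morphism $F^\sharp\to R$.

The fiber $\Gamma$ is a $\PP^2$-bundle over the plane $\PP^2=\{V_2\subset V_3\}$. On this plane
$V_3/V_2\simeq\lambda\simeq\sO(1)$ and $\det V_2\simeq\sO(-1)$, so $\det\sP$ is trivial. Write
$\sO(m,n)=\sO_{\PP^2}(m)\otimes\sO(n\xi)$. Its derived direct image on $\PP^2$ is zero for $n=-1,-2$, and is
$\sO(m)$ up to shift for $n=0,-3$. Therefore
\begin{equation}\label{eq:acyc}
\sO(m,n)\text{ is acyclic if }-3\le n\le0\text{ and one of }m,n\text{ is }-1\text{ or }-2 .
\end{equation}

By \eqref{eq:filt}, the restrictions of $T,U,Q$ to $\Gamma$ are filtered by line bundles of the
following bidegrees:
\begin{align*}
T&:\ (0,1),\,(1,0),\,(0,0),\,(0,0);\\
U&:\ (1,1),\,(0,1),\,(1,0);\\
Q&:\ (0,1),\,(1,0),\,(0,0).
\end{align*}
So $L$ and $D$ both have bidegree $(1,1)$. Hence $M$ is trivial on $\Gamma$, and $F$ has bidegree
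$(-1,-1)$ by \eqref{eq:F}. Each $\sE_\alpha|_\Gamma$ is filtered by $\sO$, $\sO(-1,0)$ and $\sO(0,-1)$.
Consequently $\sC_{\alpha\beta}(-tM+iF)|_\Gamma$ is filtered by line bundles of bidegrees
\[
(-i,-i),\qquad(-i\pm1,-i),\qquad(-i,-i\pm1),\qquad(-i\pm1,-i\mp1).
\]
For $i=1,2$, all of these satisfy \eqref{eq:acyc}.
\end{proof}

\section{The Lefschetz collection in $\sD^b(\tY)$}\label{sec:Lef}

\subsection{Results}

\begin{thm}[{\cite[\S8.1]{HT1}}]\label{thm:Y}
Let $(\sE_3,\sE_2,\sE_{1a},\sE_{1b})=(\widetilde\sS_L,\widetilde\sT^*,\sO,\widetilde\sQ^*(M))$ on $\tY$.
\begin{enumerate}
\item This collection is strongly exceptional.
\item We have $\Hom(\sE_{1a},\sE_{1b})=0$ and
\begin{gather*}
\Hom(\sE_3,\sE_2)\simeq\Hom(\sE_2,\sE_{1a})\simeq\Hom(\sE_2,\sE_{1b})\simeq V,\\
\Hom(\sE_3,\sE_{1a})\simeq\wedge^2V,\qquad\Hom(\sE_3,\sE_{1b})\simeq\Sy^2V.
\end{gather*}
\item If $\sD_{\tY}$ is the subcategory generated by this collection, then
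$\sD_{\tY},\sD_{\tY}(M),\dots,\sD_{\tY}(9M)$ is a Lefschetz collection. That is,
$\sC_{\alpha\beta}(-tM)$ is acyclic for all $\alpha,\beta$ and $1\le t\le9$.
\end{enumerate}
\end{thm}

\subsection{Calculations on $\Y_3$}

A fiber of $\pi\colon\Y_3\to\PP(V)$ is $\G(3,W)$ with $W=\wedge^2T$. On it $T$ and $L$ are trivial, and
$\sO(D)=\sO(1)$. The bundles \eqref{eq:E} restrict to $U$, $\sO^{\oplus4}$, $\sO$ and $\wedge^2Q$.

\begin{lem}\label{lem:G36}
On $\G(3,W)$, the collection $(U,\sO,\wedge^2Q)$ is strongly exceptional, with
\[
H^0(U^*)=W^*,\qquad H^0(\wedge^2Q)=\wedge^2W,\qquad H^0(U^*\otimes\wedge^2Q)=\Sigma^{(1,1,0,0,0,-1)}W .
\]
For any two members $\mathcal{A},\mathcal{B}$ and $1\le a\le5$, the bundle
$\mathcal{A}^*\otimes\mathcal{B}(-a)$ is acyclic.
\end{lem}

\begin{proof}
The endomorphism bundles of $U$ and $\wedge^2Q$ are $\sO\oplus\mathfrak{sl}(U)$ and
$\sO\oplus\mathfrak{sl}(Q)$. We list $\mu+\varrho$ for the twist of each bundle by $\sO(-a)$, together with a
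range of $a$ in which it has a repeated entry.
\[
\begin{array}{c|c|c}
\sO&(5-a,\,4-a,\,3-a;\ 2,1,0)&1\le a\le5\\
\mathfrak{sl}(U)&(6-a,\,4-a,\,2-a;\ 2,1,0)&0\le a\le5\\
\mathfrak{sl}(Q)&(5-a,\,4-a,\,3-a;\ 3,1,-1)&0\le a\le5\\
U^*&(6-a,\,4-a,\,3-a;\ 2,1,0)&1\le a\le6\\
\wedge^2Q&(5-a,\,4-a,\,3-a;\ 2,0,-1)&1\le a\le6\\
U^*\otimes\wedge^2Q&(6-a,\,4-a,\,3-a;\ 2,0,-1)&1\le a\le6
\end{array}
\]
By Theorem~\ref{thm:Bott}, these twists are acyclic. The canonical bundle of $\G(3,W)$ is $\sO(-6)$, so
the duals of the last three bundles, twisted by $\sO(-a)$, are acyclic for $0\le a\le5$. For $a=0$, the
weight $\mu$ is nonincreasing in the first row and in the last three rows. This gives the stated
spaces of sections and no higher cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Y}]
\textbf{Part (3).} Write $t=3i+b$ with $i\in\{0,1,2\}$ and $b\in\{1,2,3\}$. By
Proposition~\ref{prop:F}, applied $i$ times, $\sC_{\alpha\beta}(-tM)$ has the same cohomology as
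$\sC_{\alpha\beta}(-tM+iF)$. By Proposition~\ref{prop:M} and \eqref{eq:F},
\[
-tM+iF\sim-(b+i)D+bL .
\]
By \eqref{eq:wt}, the weights of $\sC_{\alpha\beta}(-(b+i)D+bL)$ lie in $[b-1,b+1]\subset[-1,5]$. So
Proposition~\ref{prop:flip} gives
\[
H^\bullet\bigl(\tY,\sC_{\alpha\beta}(-tM)\bigr)\simeq H^\bullet\bigl(\Y_3,\sC_{\alpha\beta}(-(b+i)D+bL)\bigr).
\]
Since $1\le b+i\le5$, the bundle on the right is acyclic on every fiber of $\pi$ by
Lemma~\ref{lem:G36}. This proves (3).

\textbf{Parts (1) and (2).} By \eqref{eq:wt} and Proposition~\ref{prop:flip},
\[
H^\bullet(\tY,\sC_{\alpha\beta})\simeq H^\bullet(\PP(V),R\pi_*\sC_{\alpha\beta}).
\]
By Lemma~\ref{lem:G36}, there are no higher direct images, and $\pi_*\sC_{\alpha\beta}$ is $\sO$ for
$\alpha=\beta\ne2$. It is zero for $(\alpha,\beta)=(2,3)$, $(1a,3)$, $(1b,3)$, $(1b,2)$, $(1b,1a)$. The
remaining eight cases are in the table below, where $[\mu]$ stands for $\Sigma^\mu T$. The decompositions
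follow from Pieri's rule and the identities
\[
\wedge^2(\wedge^2T)=[2,1,1,0],\qquad\wedge^2W\otimes W^*=W\oplus\Sigma^{(1,1,0,0,0,-1)}W .
\]
\[
\begin{array}{c|l|c}
(\alpha,\beta)&\pi_*\sC_{\alpha\beta}&H^0\\ \hline
(3,2)&\wedge^2T\otimes T^*=T\oplus[1,1,0,-1]&V\\
(3,1a)&\wedge^2T&\wedge^2V\\
(3,1b)&\Sigma^{(1,1,0,0,0,-1)}(\wedge^2T)=\Sy^2T\oplus[2,1,0,-1]\oplus[1,1,1,-1]&\Sy^2V\\
(2,2)&T\otimes T^*=\sO\oplus[1,0,0,-1]&\C\\
(2,1a)&T&V\\
(2,1b)&T\otimes[1,0,0,-1]=T\oplus[2,0,0,-1]\oplus[1,1,0,-1]&V\\
(1a,2)&T^*=[0,0,0,-1]&0\\
(1a,1b)&\wedge^2(\wedge^2T)(-L)=[1,0,0,-1]&0
\end{array}
\]
By Theorem~\ref{thm:Bott} on $\PP(V)$, the bundle $[\mu]$ is acyclic if $\mu_4=-1$, and has only
$H^0=\Sigma^\mu V$ if $\mu_4\ge0$. This gives the last column and the vanishing of all higher
cohomology, which proves (1) and (2).
\end{proof}

\begin{rem}
The proof also shows why the collection stops at $9M$. Taking $i=2$ and $b=4$, the line bundle
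$\sO(-10M)$ has the cohomology of $\sO(-6D+4L)$ on $\Y_3$. This is the canonical bundle of $\Y_3$, so it is
not acyclic.
\end{rem}

\end{document}
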